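# Close limit algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question of whether close approximately finite operator algebras are isomorphic is settled for regular limit algebras. Unital triangular AF algebras at Kadison–Kastler distance less than $1/3$ are isometrically isomorphic, and the same holds for the triangular algebras of arbitrary étale equivalence relations on compact metric spaces. Without triangularity there is no such theorem. The CAR algebra contains a regular limit of finite-dimensional nest algebras, every neighbourhood of which contains continuum many such limits that are pairwise nonisomorphic, even as complex algebras.

**Contents.** 1. Introduction. 2. Limit algebras and closeness. 3. Close triangular algebras. 4. Close limits of nest algebras.

## 1. Introduction

Two classical theorems suggest that approximately finite operator algebras should be unaffected by small perturbations. On the self-adjoint side, AF C\*-algebras which are close in the metric of Kadison and Kastler [12] are isomorphic. See Phillips and Raeburn [17] and Christensen [4]. On the non-self-adjoint side, close nest algebras are similar, by a theorem of Lance [13]. The regular limit algebras, which are the closed subalgebras of AF C\*-algebras containing a standard diagonal, draw on both theories, and below we decide whether they share this stability. The triangular ones do, with a universal constant. In general they do not, and the failure already occurs for limits of finite-dimensional nest algebras.

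Both classical theorems have been carried much further. The first was extended to separable nuclear C\*-algebras by Christensen, Sinclair, Smith, White and Winter [5], and recent developments for general self-adjoint algebras are in [16]. For reflexive algebras see Choi and Davidson [3], Pitts [18] and Davidson [6].

For limit algebras the problem was raised by Power [21], in the form "Are close approximately finite operator algebras isomorphic?" A positive answer is stated there for limits of block upper triangular algebras with a fixed number $r$ of blocks. We do not use that statement, and Example 2 shows that it requires some restriction on the systems. We know of no earlier result for non-self-adjoint limit algebras in which the building blocks are unrestricted.

Recall that a triangular limit algebra is determined by its spectrum, a topological partial order on the Gelfand space of its diagonal. See Power [19] and Muhly and Solel [15]. Donsig and Pitts [8] have studied how much of the spectrum is preserved by a bounded isomorphism. For close algebras no isomorphism is given, and we assume nothing about the relative position of the diagonals or of the generated C\*-algebras. Instead we show that a pure state of one diagonal determines a measure with a single dominant atom for the other. This step is in the spirit of the theorem of Amir [1] and Cambern [2] on almost isometric spaces of continuous functions. It matches the points of the two Gelfand spaces, and the matching turns out to preserve both the order and its topology.

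When the diagonal is noncommutative a regular embedding has a further invariant, its multiplicity signature. Power [20] observed that for $4\times4$ block upper triangular algebras the signature is not determined by the rank distributions of the images of the matrix units. We show that it is not uniformly stable in norm either. There are two regular embeddings of the upper triangular $n\times n$ matrices, indexed by the even and the odd vertices of the $n$-cube, which agree up to a unitary within $\sqrt{2/n}$ of the identity although their signatures are disjoint. The unitary is built from Huang's signed adjacency matrix of the cube [10], in the Clifford algebra form given by Gu and Qi [9] and Mathews [14]. Repeating these embeddings infinitely often makes the parity an isomorphism invariant of the limit.

The plan is as follows. Section 2 fixes terminology and records the results that we quote. In Section 3 we prove the positive theorem for triangular algebras (Theorem 3.1). In Section 4 we construct close nonisomorphic regular limit algebras, first as algebras of matrix sequences (Theorem 4.2) and then as nest subalgebras of the CAR algebra (Theorem 4.3).

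## 2. Limit algebras and closeness

Operator algebras are norm closed and unital, and subalgebras of $\mathcal L(H)$ contain the identity operator. We write $T_n$ for the upper triangular matrices in $M_n$.

### 2.1. Regular limit algebras

Let $B$ be the closed union of a chain of finite-dimensional C\*-algebras $B_m$. Suppose that matrix units are chosen so that each matrix unit of $B_m$ is a sum of matrix units of $B_{m+1}$. The closed span $C$ of the diagonal matrix units is a *standard diagonal*. A closed algebra $A$ with $C\subseteq A\subseteq B$ is a *regular limit algebra*, and it is a *triangular AF algebra* if $A\cap A^*=C$. We use two published results.

* **Inductivity** [19, Chapter 4]. A regular limit algebra $A$ is the closed union of the algebras $A\cap B_m$.
* **Automatic continuity** (Donsig, Hudson and Katsoulis [7, Theorem 1.4]). Every algebra isomorphism between regular limit algebras is continuous.

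### 2.2. The algebras $A(P)$

Let $R$ be an étale equivalence relation on a compact metrisable space $X$. The diagonal is a compact open copy of $X$ in $R$. The inclusion $R\to X\times X$ is continuous, so *on a compact subset of $R$ the topology is the product topology*. A *bisection* is a subset of $R$ on which both coordinate maps are injective.

Each $b$ in the reduced C\*-algebra $C_r^*(R)$ has a coefficient function in $C_0(R)$, which we extend by zero to $X\times X$, and
$$|b(x,y)|\le\|b\|,\qquad (ab)(x,y)=\sum_z a(x,z)b(z,y).$$
If $b\in C_c(R)$ is supported in an open bisection, then $\|b\|$ is its supremum norm. These facts may be found in Renault [22].

**Definition 2.1.** Let $P$ be an open subset of $R$ which is a partial order on $X$ and which generates $R$ as an equivalence relation. Then $A(P)$ is the closure of $C_c(P)$ in $C_r^*(R)$. The topological binary relation $P$ is its *spectrum*.

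The algebra $A(P)$ contains $C(X)$, and the coefficients of its elements vanish off $P$. By antisymmetry, $a\mapsto a(x,x)$ is a character of $A(P)$ for each $x$. Every triangular AF algebra $A$ has this form, with $C^*(A)=C_r^*(R)$. See [19, Chapter 7] and [15].

### 2.3. The distance $d(A,A')$

For subalgebras $A,A'$ of a C\*-algebra, the *Kadison–Kastler distance* $d(A,A')$ is the Hausdorff distance between their closed unit balls.

**Lemma 2.2.** *Let $A,A'$ be the closed unions of chains of subalgebras $A_m,A'_m$. Suppose that $A'_m=W_mA_mW_m^*$ for unitaries $W_m$ with $\|W_m-1\|\le\varepsilon$. Then $d(A\otimes M_p,A'\otimes M_p)\le2\varepsilon$ for all $p$.*

*Proof.* The unit balls of the algebras $A_m\otimes M_p$ have dense union in the unit ball of $A\otimes M_p$, and similarly for $A'$. Conjugation by $W_m\otimes1$, or by its inverse, moves a contraction by at most $2\varepsilon$. ∎

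## 3. Close triangular algebras

**Theorem 3.1.** *Let $A,A'$ be subalgebras of $\mathcal L(H)$ which are isometrically isomorphic to $A(P)$ and $A(P')$ respectively, and suppose that $d(A,A')<1/3$. Then there is a homeomorphism $h:X\to X'$ such that $h\times h$ is a homeomorphism of $P$ onto $P'$. Moreover there is a C\*-algebra isomorphism $C_r^*(R)\to C_r^*(R')$ carrying $A(P)$ onto $A(P')$.*

*In particular, triangular AF algebras at distance less than $1/3$ are isometrically isomorphic.*

The proof follows two lemmas.

### 3.1. Eigenspaces

Identify $A$ with $A(P)$. The inclusion of $C(X)$ in $\mathcal L(H)$ is a unital isometric homomorphism, so it preserves unitaries and hence adjoints.

Replace the C\*-algebra $\mathcal L(H)$ by its image in its universal representation. Norms are unchanged, and *every state is now a vector state*. For $x\in X$ put
$$H_x=\{\xi: c\xi=c(x)\xi\ \text{ for all }c\in C(X)\},$$
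and let $\delta_x$ be the projection onto $H_x$. These subspaces are mutually orthogonal. They are nonzero, since evaluation at $x$ extends to a state.

A unit vector $\xi$ determines a probability measure on $X$ representing the state $c\mapsto\langle c\xi,\xi\rangle$, and this measure has mass $\|\delta_x\xi\|^2$ at $x$. We use primes for the corresponding objects of $A'$.

**Lemma 3.2.** (Coefficient lemma.)

(i) *If $a\in A$, and $\xi\in H_y$ and $\eta\in H_x$ are unit vectors, then $|\langle a\xi,\eta\rangle|\le|a(x,y)|$ and $\langle a\xi,\xi\rangle=a(y,y)$.*

(ii) *Suppose that $v\in C_c(P)$ is supported in an open bisection and that $\|v\|=|v(x,y)|=1$. Then there are unit vectors $\xi\in H_y$ and $\eta\in H_x$ with $v\xi=\eta$ and $v^*\eta=\xi$.*

*Proof.* Write $N_x$ for the set of $c\in C(X)$ with $0\le c\le1$ and $c(x)=1$.

(i) We may assume that $a\in C_c(P)$. Let $\varepsilon>0$. If $(x,y)\in R$, let $V$ be an open bisection containing $(x,y)$ on which $|a|<|a(x,y)|+\varepsilon$. Otherwise let $V$ be empty.

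The set $\operatorname{supp}a\setminus V$ is compact in $X\times X$ and omits $(x,y)$. So there are $c\in N_x$ and $d\in N_y$ for which $cad$ is supported in $V$. Then
$$|\langle a\xi,\eta\rangle|=|\langle cad\,\xi,\eta\rangle|\le|a(x,y)|+\varepsilon .$$
When $x=y$ we may instead take $V$ to be the diagonal. Then $cad\in C(X)$, which gives the second assertion.

(ii) For $d\in N_y$ we have $\|vd\|=1$, so some state $\omega$ satisfies $\omega(dv^*vd)=1$. This forces $\omega(d)=1$, and hence $\omega(v^*v)=1$. If $d$ is a product of elements of $N_y$, then $\omega$ takes the value $1$ on each factor. By weak star compactness there is therefore a single state which takes the value $1$ at $v^*v$ and on all of $N_y$.

Let $\xi$ be a vector giving this state, and put $\eta=v\xi$. Then $\xi\in H_y$ and $\|\eta\|=1$. Since $v$ is a contraction, $v^*\eta=\xi$.

Finally, suppose that $c\in C(X)$ vanishes near $x$. The compact support of $cv$ contains no point with second coordinate $y$, so $cvd=0$ for some $d\in N_y$. Thus $c\eta=cvd\,\xi=0$, and it follows that $\eta\in H_x$. ∎

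### 3.2. Matching the points

Fix $\gamma$ with $d(A,A')<\gamma<1/3$.

**Lemma 3.3.** (Matching lemma.) *There is a bijection $h:x\mapsto x'$ from $X$ to $X'$ such that*
$$\|\delta'_{x'}\xi\|^2\ge1-\gamma,\qquad \|\delta_x\xi'\|^2\ge1-\gamma$$
*for all unit vectors $\xi\in H_x$ and $\xi'\in H'_{x'}$.*

*Proof.* Fix $x$ and a unit vector $\xi\in H_x$, and let $\mu$ be the measure that $\xi$ determines on $X'$.

Given a unitary $u\in C(X')$, choose contractions $a,b\in A$ within $\gamma$ of $u$ and $u^*$ respectively. Both $ab$ and $ba$ are within $2\gamma$ of $1$, so $a$ is invertible in $A$. Since $u$ is unitary, $\|a^{-1}\|\le(1-\gamma)^{-1}$. Applying the character at $x$ to $a^{-1}$ gives $|a(x,x)|\ge1-\gamma$. By Lemma 3.2(i),
$$\Big|\int u\,d\mu\Big|=|\langle u\xi,\xi\rangle|\ge1-2\gamma .$$

Let $E\subseteq X'$ be a Borel set. Apply this inequality to $u=e^{i\pi g_j}$, where the $g_j$ are real continuous functions converging $\mu$-almost everywhere to the characteristic function of $E$. We obtain $|1-2\mu(E)|\ge1-2\gamma$. Thus
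$$\mu(E)\le\gamma\quad\text{or}\quad\mu(E)\ge1-\gamma. \tag{3.1}$$

As $2\gamma<1-\gamma$, the sets of the first kind are closed under finite unions. By compactness, some point of $X'$ has no open neighbourhood of the first kind. By regularity of $\mu$, this point is an atom of mass at least $1-\gamma$.

The atom does not depend on $\xi$. For suppose that two unit vectors of $H_x$ gave different atoms. The average of their states is given by a third unit vector of $H_x$, whose measure has two atoms of mass at least $(1-\gamma)/2>\gamma$. By (3.1) both have mass at least $1-\gamma$, which is impossible.

We have defined a map $h:X\to X'$ satisfying the first inequality. By symmetry there is a map $h':X'\to X$ with the analogous property. Take a unit vector $\xi\in H_x$, and let $\xi'$ be the normalisation of $\delta'_{h(x)}\xi$. Then
$$\|\delta_x\xi'\|^2\ge|\langle\xi',\xi\rangle|^2\ge1-\gamma,\qquad \|\delta_{h'h(x)}\xi'\|^2\ge1-\gamma .$$
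Distinct eigenspaces are orthogonal, so $h'h(x)=x$. Likewise $hh'$ is the identity. ∎

### 3.3. The spectrum

*Proof of Theorem 3.1.* We first show that $h$ is continuous. Let $U'$ be an open neighbourhood of $x'$. Choose $c'\in C(X')$ with $-1\le c'\le1$, with $c'(x')=1$, and with $c'=-1$ off $U'$. Choose $a\in A$ with $\|a-c'\|<\gamma$.

For $y\in X$ and a unit vector $\xi\in H_y$, Lemma 3.3 gives $|\langle c'\xi,\xi\rangle-c'(y')|\le2\gamma$. Hence
$$|a(y,y)-c'(y')|\le3\gamma<1 .$$
So the open set $\{y:\operatorname{Re}a(y,y)>0\}$ contains $x$ and is mapped into $U'$. Thus $h$ is continuous, and so is a homeomorphism.

Now fix a point of $P$. Choose $v\in C_c(P)$, supported in an open bisection, with $0\le v\le1$ and with $v=1$ on an open neighbourhood $O$ of this point. Choose $a'\in A'$ with $\|a'-v\|<\gamma$.

For $(x,y)\in O$ take $\xi,\eta$ as in Lemma 3.2(ii), and let $\xi',\eta'$ be the normalisations of $\delta'_{y'}\xi$ and $\delta'_{x'}\eta$. By Lemma 3.3,
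$$\xi'=\alpha\xi+\xi_1,\qquad\eta'=\beta\eta+\eta_1,$$
where $\alpha,\beta\ge\sqrt{1-\gamma}$, and where $\xi_1\perp\xi$ and $\eta_1\perp\eta$ have norm at most $\sqrt\gamma$. Since $v\xi=\eta$ and $v^*\eta=\xi$, the cross terms vanish and
$$|\langle v\xi',\eta'\rangle|=|\alpha\beta+\langle v\xi_1,\eta_1\rangle|\ge1-2\gamma .$$
Lemma 3.2(i), applied to $A'$, now gives
$$|a'(x',y')|\ge1-3\gamma>0\qquad\text{for all }(x,y)\in O .$$

The set on which $|a'|\ge1-3\gamma$ is a compact subset of $P'$, and so it carries the product topology. It follows that $h\times h$ maps $O$ continuously into $P'$. By symmetry, $h\times h$ is a homeomorphism of $P$ onto $P'$.

Since $P$ and $P'$ generate $R$ and $R'$, the map $h\times h$ is a bijection of $R$ onto $R'$ which respects products and inverses. Each point of $R$ has an open neighbourhood $V_1\cdots V_k$, where each $V_j$ is an open bisection contained in $P$ or in $P^{-1}$. The factors of a point in this neighbourhood depend continuously on the point. Hence $h\times h$ is continuous on $R$, and by symmetry it is an isomorphism of étale groupoids. The induced isomorphism of reduced C\*-algebras carries $C_c(P)$ onto $C_c(P')$. ∎

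**Example 1.** Let $\varphi$ be a homeomorphism of $X$ without periodic points. Let $R\cong X\times\mathbb Z$ be its orbit relation, and let $P=\{(\varphi^k(x),x):k\ge0\}$. Then $A(P)$ is the semicrossed product $C(X)\times_\varphi\mathbb Z_+$. The order determines $\varphi$, because $\varphi(x)$ is the immediate predecessor of $x$. So if isometric copies of two such semicrossed products are at distance less than $1/3$, then the homeomorphisms are conjugate.

## 4. Close limits of nest algebras

We now allow the diagonal $A\cap A^*$ to be noncommutative.

### 4.1. Embeddings of opposite parity

**Lemma 4.1.** (Parity lemma.) *For $n\ge2$ there are projections $P_1^+,\dots,P_n^+$ and $P_1^-,\dots,P_n^-$ on a Hilbert space $K_n$ of dimension $2^{n-1}$ with the following properties.*

(i) *For each sign, the $n$ projections commute, differ from $0$ and $1$, and generate a maximal abelian self-adjoint subalgebra.*

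(ii) *$P_1^+\cdots P_n^+\ne0$ and $P_1^-\cdots P_n^-=0$.*

(iii) *There are unitaries $w_i$ with $w_iP_i^+w_i^*=P_i^-$ and $\|w_i-1\|\le\sqrt{2/n}$.*

*Proof.* The space $(\mathbb C^2)^{\otimes n}$ has a basis indexed by the strings $\epsilon\in\{0,1\}^n$. Let $Z_i$ be multiplication by $(-1)^{\epsilon_i}$, let $X_i$ change the $i$th digit, and put $\Gamma_i=Z_1\cdots Z_{i-1}X_i$.

The $\Gamma_i$ are anticommuting self-adjoint unitaries, so $(\sum c_i\Gamma_i)^2=\sum c_i^2$ for real scalars $c_i$. Also $\Gamma_i$ commutes with $Z_j$ for $j\ne i$, and it interchanges the span $K_n$ of the even strings with the span of the odd strings. Thus
$$U=\frac1{\sqrt n}\sum_j\Gamma_j,\qquad U_i=\frac1{\sqrt{n-1}}\sum_{j\ne i}\Gamma_j$$
are self-adjoint unitaries which interchange these two subspaces, and $U_i$ commutes with $Z_i$. (The matrix $\sqrt n\,U$ is the signed adjacency matrix of [10].)

Define $P_i^+$, $P_i^-$ and $w_i$ to be the restrictions to $K_n$ of
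$$\tfrac12(1+Z_i),\qquad \tfrac12U(1+Z_i)U,\qquad UU_i .$$
The $P_i^+$ are the coordinate projections for the even strings, and the $P_i^-$ are jointly unitarily equivalent to the coordinate projections for the odd strings. This gives (i). Since the zero string is even, it also gives (ii).

Finally, $UU_iZ_iU_iU=UZ_iU$, and
$$\|UU_i-1\|^2=\|U_i-U\|^2=2-2\sqrt{1-1/n}\le2/n .$$
This gives (iii). ∎

For each sign let $T^\pm\subseteq M_n\otimes\mathcal L(K_n)$ be the algebra of operator matrices $(t_{ij})$ such that $t_{ij}=0$ for $i>j$ and $t_{ii}$ leaves the range of $P_i^\pm$ invariant. These are nest algebras with $2n$ blocks. Both contain $T_n\otimes1$, and
$$T^-=WT^+W^*,\qquad W=\operatorname{diag}(w_1,\dots,w_n),\qquad\|W-1\|\le\sqrt{2/n}.$$

The embedding $T_n\to T^+$ has one multiplicity one summand for each even string $\epsilon$, and this summand sends $e_{ii}$ into the block numbered $2i-1+\epsilon_i$. For $T_n\to T^-$ the summands correspond to the odd strings. So, in the terminology of [20], the two multiplicity signatures are disjoint, although for $n\ge3$ the rank distributions agree.

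### 4.2. Sequence algebras

Let $A^\pm$ be the algebra of convergent sequences in $T^\pm$ whose limits belong to $T_n\otimes1$. (Algebras of continuous operator valued functions were used for a different perturbation counterexample by Johnson [11].)

**Theorem 4.2.** *The algebras $A^+$ and $A^-$ are regular limits of direct sums of nest algebras with at most $2n$ blocks. They satisfy $d(A^+,A^-)\le\sqrt{8/n}$, and they are not isomorphic as complex algebras.*

*Proof.* The sequences in $A^\pm$ which are constant after the $m$th term form a subalgebra $T^\pm\oplus\dots\oplus T^\pm\oplus T_n$. These subalgebras have dense union, and matrix units for a joint eigenbasis of the $P_i^\pm$ show that the system is regular. Lemma 2.2 applies with the unitaries $(W,\dots,W,1,1,\dots)$, and gives the distance estimate.

Suppose that $\theta:A^+\to A^-$ is an isomorphism. By automatic continuity, $\theta$ and $\theta^{-1}$ are bounded. The minimal central idempotents of $A^\pm$ are the coordinate projections. Hence there are a permutation $\sigma$ of $\mathbb N$ and isomorphisms $\theta_k:T^+\to T^-$, uniformly bounded together with their inverses, such that
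$$\theta(f)(\sigma(k))=\theta_k(f(k)).$$
A subsequence of the $\theta_k$ converges to an isomorphism $\theta_\infty:T^+\to T^-$. Taking $f$ constant shows that $\theta_\infty$ maps $T_n\otimes1$ into itself, and hence onto itself.

An isomorphism of finite-dimensional nest algebras is a similarity, so $\theta_\infty$ is implemented by an invertible operator $g$ which carries the nest of $T^+$ onto that of $T^-$. Automorphisms of $T_n$ are inner. So, after multiplying $g$ on the left by an invertible element of $T_n\otimes1$, we may assume that $g$ commutes with $T_n\otimes1$. Then $g=1\otimes g_0$, and $g_0P_i^+K_n=P_i^-K_n$ for every $i$. Intersecting these subspaces contradicts Lemma 4.1(ii). ∎

### 4.3. Nest subalgebras of the CAR algebra

Next we obtain a single algebra which is a limit of algebras not isomorphic to it, with all the algebras generating the same simple C\*-algebra.

Let $n_k$ be twice the largest power of $2$ dividing $k$. Then $n_k\le2^k$, and each of the values $2,4,8,\dots$ occurs infinitely often. Let $B$ be the tensor product of the following three UHF algebras, which we regard as commuting subalgebras of $B$.

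1. The closed union of $M_2\subset M_4\subset\cdots$ under the refinement embeddings. The matrix units of $M_n$ satisfy $e^n_{ij}=e^{2n}_{2i-1,2j-1}+e^{2n}_{2i,2j}$.

2. The algebra $M_2\otimes M_2\otimes\cdots$. For a fixed rank one projection $q$, put
$$q_k=(1-q)^{\otimes(k-1)}\otimes q\otimes1\otimes\cdots,\qquad Q_k=q_1+\dots+q_k,\qquad Q_0=0 .$$

3. The algebra $\bigotimes_k\mathcal L(K_{n_k})$. We write $P^\pm_{k,i}$ and $w_{k,i}$ for the operators of Lemma 4.1 in its $k$th factor.

Let $B_m$ be generated by $M_{2^m}$ and the first $m$ factors of the other two algebras. This is a full matrix algebra whose order is a power of $2$, so $B$ is the CAR algebra. Its faithful trace satisfies $\tau(Q_k)=1-2^{-k}$.

For $s\in\{+,-\}^{\mathbb N}$ and $1\le i\le n_k$, define projections
$$E_{k,i}=e^{n_k}_{ii}q_k,\qquad G_{k,i}=Q_{k-1}+\sum_{j<i}E_{k,j},\qquad F^s_{k,i}=G_{k,i}+E_{k,i}P^{s_k}_{k,i},$$
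and put $G_{k,n_k+1}=Q_k=G_{k+1,1}$. Then $G_{k,i}<F^s_{k,i}<G_{k,i+1}$. The projections $G_{k,i}$ and $F^s_{k,i}$ therefore form a nest
$$0=L_0^s<L_1^s<L_2^s<\cdots,$$
in which the position of each $G_{k,i}$ is independent of $s$. Define
$$A_s=\{b\in B:(1-L^s_j)bL^s_j=0\ \text{ for all }j\}.$$

**Theorem 4.3.** *Each $A_s$ is a regular limit of finite-dimensional nest algebras, and $A_s+A_s^*$ is dense in $B$. For sequences $s,t$ put $\Delta=\{k:s_k\ne t_k\}$.*

(i) *If $n_k\ge n$ for all $k\in\Delta$, then $d(A_s\otimes M_p,A_t\otimes M_p)\le\sqrt{8/n}$ for all $p$.*

(ii) *The following conditions are equivalent.*

* (a) *$A_s$ and $A_t$ are isomorphic as complex algebras.*
* (b) *$A_t=uA_su^*$ for a unitary $u\in B$.*
* (c) *For each $n$ the set $\{k\in\Delta:n_k=n\}$ is finite.*

(iii) *For every $s$ and every $\varepsilon>0$, there are continuum many pairwise nonisomorphic algebras $A_t$ with $d(A_s,A_t)<\varepsilon$.*

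We first identify the building blocks, and then show that the nest can be recovered from the algebra. Put $f^n_i=\sum_{j\le i}e^n_{jj}$.

**Lemma 4.4.** *The algebra $A_s$ is a regular limit algebra, and it contains $e^n_{ij}$ whenever $i\le j$. Moreover $A_s\cap B_m$ is the nest algebra in $B_m$ of the projections*
$$L^s_j\quad(L_j^s\le Q_m),\qquad\qquad Q_m+(1-Q_m)f_i^{2^m}\quad(1\le i\le2^m).$$

*Proof.* Take the diagonal subalgebras of the first two tensor factors of $B$, with $q$ diagonal, together with the projections $P^{s_k}_{k,i}$. By Lemma 4.1(i) these generate a standard diagonal for the chain $(B_m)$. It contains the nest, and so it lies in $A_s$.

If $L$ is in the nest, then $q_kL$ has one of the forms
$$q_kf_i^{n_k},\qquad q_k\big(f_i^{n_k}P^{s_k}_{k,i}+f^{n_k}_{i-1}(1-P^{s_k}_{k,i})\big).$$
So an element leaves $q_kL$ invariant provided that it commutes with $q_k$ and with the $P^{s_k}_{k,i}$, and leaves each $f_i^{n_k}$ invariant. An upper triangular element of $M_n$ has these properties for every $k$. Since $L$ is a finite sum of the projections $q_kL$, we have $e^n_{ij}\in A_s$ for $i\le j$.

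The nest projections $L\le Q_m$ belong to $B_m$. Suppose that $b\in B_m$ leaves them invariant, and put $b'=(1-Q_m)b(1-Q_m)$. For $L\ge Q_m$ we have $(1-L)bL=(1-L)b'L$. Also
$$b'=(1-Q_m)\sum_{i,j}e^{2^m}_{ij}c_{ij},$$
where each $c_{ij}$ lies in $\bigotimes_{k\le m}\mathcal L(K_{n_k})$. Thus $b'$ commutes with $q_k$ and $P^{s_k}_{k,i}$ for $k>m$.

If $c_{ij}=0$ for all $i>j$, then the criterion above shows that $b\in A_s$. Conversely, suppose that $b\in A_s$, and choose $k>m$ with $n_k=2^m$. The invariance of the projections $G_{k,i}$ then gives $c_{ij}=0$ for $i>j$. ∎

**Lemma 4.5.** (Nest recovery.) *Let $\theta:A_s\to A_t$ be an algebra isomorphism. Then, for every $j$,*
$$\theta(L_j^sA_s)=L_j^tA_t,\qquad\theta\big(A_s(1-L_j^s)\big)=A_t(1-L_j^t).$$

*Proof.* Drop the index $s$ for the moment, and put $g_j=L_j-L_{j-1}$. Then $g_jBg_l\subseteq A$ for $j\le l$. The maps $a\mapsto g_jag_j$, $a\mapsto aL_j$ and $a\mapsto(1-L_j)a$ are multiplicative on $A$.

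If $r\in A$ is an idempotent with $g_jrg_j=0$ for all $j\le l$, then $rL_l$ is a nilpotent idempotent, and so $rL_l=0$. If this holds for all $l$, then $r=0$, because $\tau(L_l)\to1$.

Call an idempotent $p\in A$ *invariant* if $(1-p)Ap=0$. For such a $p$ put $p_j=g_jpg_j$. Then
$$(g_j-p_j)Bp_l=0\qquad(j\le l).$$
Since $B$ is simple, it follows that each $p_j$ is $0$ or $g_j$, and that the indices with $p_j=g_j$ form an initial segment. If this segment is all of $\mathbb N$, then $p=1$.

Otherwise the segment is $\{1,\dots,j\}$ for some $j\ge0$. Applying the previous observation to the idempotents $1-p$ and $(1-L_j)p$ gives $pL_j=L_j$ and $L_jp=p$. Hence
$$pA=L_jA,\qquad A(1-p)=A(1-L_j).$$

Thus the right ideals generated by the invariant idempotents other than $1$ form the strictly increasing chain $L_0A\subset L_1A\subset\cdots$. The isomorphism $\theta$ induces an order isomorphism between the chains for $s$ and $t$, and this must preserve the index. Applying the last display to $p=\theta(L_j^s)$ in $A_t$ completes the proof. ∎

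*Proof of Theorem 4.3.* The first assertions follow from Lemma 4.4 and inductivity.

(i) Let $v_{k,i}$ be whichever of $w_{k,i}$ and $w_{k,i}^*$ carries $P^{s_k}_{k,i}$ to $P^{t_k}_{k,i}$ when $k\in\Delta$, and let $v_{k,i}=1$ otherwise. Define unitaries
$$W_m=(1-Q_m)+\sum_{k\le m}\sum_{i=1}^{n_k}E_{k,i}v_{k,i}\in B_m .$$
Conjugation by $W_m$ carries $L_j^s$ to $L_j^t$ whenever $L^s_j\le Q_m$, and it fixes the other projections listed in Lemma 4.4. So it carries $A_s\cap B_m$ onto $A_t\cap B_m$. Since $\|W_m-1\|\le\sqrt{2/n}$, Lemma 2.2 gives (i).

(ii) If (c) holds, then $\max_i\|v_{k,i}-1\|\to0$ as $k\to\infty$. So $W_m$ converges to a unitary in $B$ which carries one nest onto the other, and (b) holds. Clearly (b) implies (a).

It remains to show that (a) implies (c). Let $\theta:A_s\to A_t$ be an isomorphism. By automatic continuity, $\kappa=\max(\|\theta\|,\|\theta^{-1}\|)$ is finite. For $a\in A_s$, the distance from $a$ to $L_j^sA_s$ is $\|(1-L_j^s)a\|$, and similarly for $t$. So Lemma 4.5 gives
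$$\kappa^{-1}\|(1-L_j^s)a\|\le\|(1-L_j^t)\theta(a)\|\le\kappa\|(1-L_j^s)a\|. \tag{4.1}$$

Suppose that (c) fails. Interchanging $s$ and $t$ if necessary, we may fix $n$ such that
$$n_k=n,\qquad s_k=+,\qquad t_k=-$$
for infinitely many $k$. For $1\le i\le n$ put
$$e_i=e^n_{in}\in A_s,\qquad x_i=\theta(e_i).$$
These elements do not depend on $k$. Now fix one such $k$, and write $E_i,G_i,F_i^s,F_i^t$ without the index $k$.

The corner $J=Q_kB(1-Q_k)$ is equal to $Q_kA_s\cap A_s(1-Q_k)$, and likewise for $t$. So $\theta(J)=J$, by Lemma 4.5. Since $e_i$ commutes with every $q_l$, each $z\in J$ satisfies
$$(1-G_{i+1})e_iz=0,\qquad\|(1-G_i)e_iz\|=\|E_nz\|=\|(1-G_n)z\| .$$
By (4.1), each $y\in J$ therefore satisfies
$$(1-G_{i+1})x_iy=0,\qquad\|(1-G_i)x_iy\|\ge\kappa^{-2}\|(1-G_n)y\| .$$
Together these give
$$\|E_ix_iy\|\ge\kappa^{-2}\|E_ny\|\qquad(y\in J). \tag{4.2}$$

By Lemma 4.1(ii), the projection $\Pi=E_nP^+_{k,1}\cdots P^+_{k,n}$ is nonzero. Since $B$ is simple, we may choose $z\in\Pi B(1-Q_k)$ of norm one. Then $z\in J$ and $e_iz=E_iP^+_{k,i}e_iz$, so $(1-F_i^s)e_iz=0$ for every $i$. By (4.1), the element $y=\theta(z)$ satisfies
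$$\|y\|\le\kappa,\qquad\|E_ny\|\ge\kappa^{-1},\qquad(1-F_i^t)x_iy=0 .$$

Put $p_i=1-P^-_{k,i}$. Since $E_ip_i\le1-F_i^t$, we have $E_ip_ix_iy=0$. Also $p_i$ commutes with $Q_k$ and $E_n$. So we may apply (4.2) to $p_iy\in J$, and obtain
$$\|p_iE_ny\|\le\kappa^2\|E_i(x_ip_i-p_ix_i)y\|\le\kappa^3\|x_ip_i-p_ix_i\| .$$
The projection $p_i$ commutes with $B_{k-1}$, so the right hand side is at most $2\kappa^3\operatorname{dist}(x_i,B_{k-1})$.

By Lemma 4.1(ii) again, $(1-p_1)\cdots(1-p_n)=0$. Hence $1=\sum_i(1-p_1)\cdots(1-p_{i-1})p_i$, and so
$$\kappa^{-1}\le\|E_ny\|\le\sum_{i=1}^n\|p_iE_ny\|\le2\kappa^3\sum_{i=1}^n\operatorname{dist}(x_i,B_{k-1}).$$
This holds for arbitrarily large $k$, while the last sum tends to zero. The contradiction proves (c).

(iii) Choose a power $n\ge2$ of $2$ with $\sqrt{8/n}<\varepsilon$. Partition $\{k:n_k=n\}$ into infinite sets $\Omega_1,\Omega_2,\dots$. For $I\subseteq\mathbb N$, let $t(I)$ be obtained from $s$ by changing the signs on $\bigcup_{j\in I}\Omega_j$. By (i) and (ii), the algebras $A_{t(I)}$ are within $\varepsilon$ of $A_s$ and are pairwise nonisomorphic. ∎

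Under the hypothesis of (i) the nests are also uniformly close, since each $L_j^t$ is the conjugate of $L_j^s$ by some $W_m$. So Lance's theorem has no counterpart for nest subalgebras of the CAR algebra, even for nests of order type $\omega$.

### 4.4. Irregular embeddings

If regularity is dropped, then isometric stability fails with a fixed number of blocks, for a simpler reason.

**Example 2.** For $0<\alpha<\pi/2$ let $u_\alpha\in M_2$ be the rotation through $\alpha$. Write the elements of $T_4$ in $2\times2$ block form, and define a star-extendible embedding $\psi_\alpha:T_4\to T_4\otimes M_2$ by
$$\psi_\alpha\begin{bmatrix}a&b\\0&c\end{bmatrix}=\begin{bmatrix}1\otimes a&u_\alpha\otimes b\\0&1\otimes c\end{bmatrix}.$$
Let $S_\alpha$ be the algebra of convergent sequences in $T_4\otimes M_2$ whose limits lie in $\psi_\alpha(T_4)$. It is a limit of direct sums of matrix algebras over $T_4$.

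Adding the constant sequence $\psi_\beta(x)-\psi_\alpha(x)$ to a sequence with limit $\psi_\alpha(x)$, and rescaling, shows that $d(S_\alpha,S_\beta)\le2|\alpha-\beta|$. The generated C\*-algebras are close for the same reason.

An isometric isomorphism $S_\alpha\to S_\beta$ permutes the coordinates, and it acts in each coordinate by an isometric automorphism of $T_4\otimes M_2$. Such an automorphism fixes the four diagonal block projections, and so preserves the norm of every block. When $b\ne0$, the norms of the $(1,4)$ and $(1,3)$ blocks of $\psi_\alpha(x)$ have ratio $\tan\alpha$. Applying the isomorphism to a constant sequence and passing to the limit gives $\alpha=\beta$.

Thus the stability statement for fixed $r$ in Section 6 of the arXiv version of [21] cannot hold, at least for $r=4$, if both direct sums and arbitrary star-extendible embeddings are admitted.

For regular limits of direct sums of nest algebras with at most $r$ blocks, Theorem 4.2 shows that a stability constant can be no larger than $4/\sqrt r$ when $r\ge4$ is even. We have not determined whether this is the correct order, nor whether the constant $1/3$ in Theorem 3.1 is best possible.
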